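# Entanglement Hamiltonian of bispectral chains as a function of the commuting operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement spectrum of free-fermion chains built on discrete orthogonal polynomials in terms of the tridiagonal matrix $T$ that commutes with the entanglement Hamiltonian. Conformal field theory and numerics had indicated that the two operators are approximately proportional. We prove that, at any length $N$, each finite entanglement energy is the logarithm of a ratio of two explicit tridiagonal determinants, evaluated at the corresponding eigenvalue $\lambda$ of $T$. For long chains this gives $\varepsilon=Nf(\lambda)+O(1/N)$ throughout the interior of the spectrum, where $f'$ is a complete elliptic integral. The linear term of $f$ is the conformal prediction, and all nonlinear terms are found in closed form. It follows that the Bisognano–Wichmann density matrix converges to the exact one in trace norm. The results cover the Krawtchouk, dual Hahn, Hahn, Racah, $q$-Racah and homogeneous chains.

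**Keywords:** entanglement Hamiltonian, orthogonal polynomials, Leonard pairs, free fermions

## 1 Introduction

The entanglement of a subsystem $\mathcal A$ with the rest of a pure state is described by its reduced density matrix. Writing this matrix as $\rho_{\mathcal A}\propto e^{-\mathcal H}$ defines the entanglement Hamiltonian (EH), which is studied in field theory, on the lattice and in quantum simulators [1]. In the continuum, the guiding results are the Bisognano–Wichmann (BW) theorem [2] and its extensions to conformal field theory (CFT) [3,4]. They express the EH as the energy density weighted by a local inverse temperature.

On a lattice this form is in general only approximate. For homogeneous hopping chains, however, it defines a tridiagonal matrix $T$ that commutes exactly with the EH [5–7]. The same happens for inhomogeneous chains associated with the Askey scheme, where $T$ is an algebraic Heun operator [8,9].

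Commutation does not relate the eigenvalues $\lambda_k$ of $T$ to the entanglement energies $\varepsilon_k$. Following Ref. [10], Bernard, Bonsignori, Eisler, Parez and Vinet [11] used CFT to predict that they are proportional at low energy. They confirmed this numerically for four polynomial families, and observed quadratic and cubic deviations whose coefficients were left undetermined. A recent extension to driven chains also relies on CFT and numerics [12].

More is known in special cases. The BW form is exact for one half of an infinite homogeneous chain [13]. For an interval in that chain, Eisler and Peschel obtained the nonlinear relation between the two spectra from Slepian's asymptotics [5,6]. For finite homogeneous chains they left it as an open problem [7]. Correlation eigenvalues have also been written as polynomials in $\lambda_k$ [14] and in terms of Bethe roots [15], without yielding the large-$N$ relation. Finally, Ref. [16] gives numerical evidence that the lattice BW state converges in trace norm for homogeneous critical chains.

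Here we derive the relation between the two spectra without field theory or numerical input. We first prove an exact formula for $\varepsilon_k$, Eq. (21), valid for every bispectral chain with monotone spectra. We then prove its expansion to all orders in $1/N$, Eq. (31), for all but an arbitrarily small fraction of the entangled levels. This fixes every nonlinear correction to the BW form in the scaling limit, Eq. (35), and gives error bounds for the many-body state and its entropy, Eq. (39). The idea is to write $T$ in a non-orthogonal basis in which its entangled eigenvectors have a fixed sign pattern, so that no turning-point analysis is needed.

Sec. 2 introduces the chains and their continuum limit. The exact formula is derived in Sec. 3 and its asymptotics in Sec. 4. Examples follow in Sec. 5, and Sec. 6 discusses what remains open. Three appendices contain supporting calculations.

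## 2 Model and methods

This section defines the chains, the commuting operator and the scaling limit. It also introduces the basis in which all later calculations are done.

### 2.1 Hopping chains and the split basis

The Hamiltonian is
$$
\widehat H=\sum_{n=0}^{N-2}J_n(c_n^\dagger c_{n+1}+c_{n+1}^\dagger c_n)-\sum_{n=0}^{N-1}B_nc_n^\dagger c_n ,\qquad J_n\neq0 . \tag{1}
$$
Its hopping matrix $H$ has eigenvalues $\epsilon_0<\dots<\epsilon_{N-1}$ and orthonormal eigenvectors with components $\phi_n(\epsilon_k)=\langle n|\epsilon_k\rangle$.

We call the chain *bispectral* if there is a matrix $X=\mathrm{diag}(\chi_0,\dots,\chi_{N-1})$, with $\chi_0<\dots<\chi_{N-1}$, that is tridiagonal in the basis $|\epsilon_k\rangle$ and has nonzero off-diagonal elements there. Then $(H,X)$ is a Leonard pair [17]. For the finite families of the Askey scheme [18], the two tridiagonal actions are the recurrence and difference relations.

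We choose the signs of the basis vectors so that the off-diagonal elements of $H$ and $X$ are negative. Since $|0\rangle$ is the ground state of $X$, the Perron–Frobenius theorem shows that $\phi_0(\epsilon_k)$ has the same sign for all $k$.

Our main tool is Terwilliger's split basis [17],
$$
|s_i\rangle=\prod_{j<i}(H-\epsilon_j)\,|0\rangle ,\qquad i=0,\dots,N-1 . \tag{2}
$$
Because $H$ is tridiagonal and $|s_i\rangle$ has no component on the levels below $\epsilon_i$, we have
$$
\mathrm{span}(|s_0\rangle,\dots,|s_i\rangle)=\mathrm{span}(|0\rangle,\dots,|i\rangle),\qquad
\mathrm{span}(|s_i\rangle,\dots,|s_{N-1}\rangle)=\mathrm{span}(|\epsilon_i\rangle,\dots,|\epsilon_{N-1}\rangle). \tag{3}
$$
The vector $(X-\chi_i)|s_i\rangle$ lies in both of these spaces with $i$ replaced by $i-1$. Hence
$$
H|s_i\rangle=\epsilon_i|s_i\rangle+|s_{i+1}\rangle,\qquad X|s_i\rangle=\chi_i|s_i\rangle-\Phi_i|s_{i-1}\rangle , \tag{4}
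$$
for some numbers $\Phi_i$, with $|s_N\rangle=0$ and $\Phi_0=\Phi_N=0$.

Applying $\langle0|\prod_{j=1}^i(X-\chi_j)$ to $|s_i\rangle$ gives
$$
\Phi_1\cdots\Phi_i=\langle 0|s_i\rangle\prod_{j=1}^i(\chi_j-\chi_0). \tag{5}
$$
Here $\langle0|s_i\rangle=\sum_{k\ge i}\phi_0(\epsilon_k)^2\prod_{j<i}(\epsilon_k-\epsilon_j)>0$, so $\Phi_i>0$ for $1\le i\le N-1$. Moreover, $|s_{N-1}\rangle$ is proportional to $|\epsilon_{N-1}\rangle$ and has last component $\prod_nJ_n$. Therefore
$$
\prod_{i=1}^{N-1}\Phi_i=\left|\frac{\phi_0(\epsilon_{N-1})}{\phi_{N-1}(\epsilon_{N-1})}\right|\prod_{j=1}^{N-1}|J_{j-1}|(\chi_j-\chi_0). \tag{6}
$$

Bispectrality is preserved by $H\to-H$, by $X\to-X$ and by $H\leftrightarrow X$, once the eigenvalues are reordered. We call $(-H,X)$ the *conjugate* pair and mark its data with a superscript $-$. The data of $(H,X)$ carry a superscript $+$ or none.

We call $(-H,-X)$ the *reflected* pair. The basis $|s_i^*\rangle$ dual to (2) obeys the transpose of (4), and $|s^*_{N-1}\rangle\propto|N-1\rangle$. The reflected split basis is thus proportional to $(-1)^i|s^*_{N-1-i}\rangle$, and reflection acts as $\Phi_i\to\Phi_{N-i}$.

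### 2.2 Entanglement Hamiltonian and commuting operator

We fill the levels $0,\dots,K$ and take $\mathcal A=\{\ell+1,\dots,N-1\}$, with $0\le K,\ell\le N-2$. Let $C$ be the projector on the filled levels and $C_{\mathcal A}$ its restriction to $\mathcal A$. The EH is quadratic, with hopping matrix [19]
$$
h=\ln\frac{1-C_{\mathcal A}}{C_{\mathcal A}} . \tag{7}
$$
The commuting operator is [9,11]
$$
T=\tfrac12\{H-\mu_0,\,X-\chi_c\},\qquad \mu_0=\frac{\epsilon_K+\epsilon_{K+1}}2,\qquad \chi_c=\frac{\chi_\ell+\chi_{\ell+1}}2 . \tag{8}
$$
On a common eigenvector, the matrices $T_{\mathcal A}$, $C_{\mathcal A}$ and $h$ have eigenvalues $\lambda_k$, $\zeta_k$ and $\varepsilon_k$. We set $\varepsilon_k=+\infty$ if $\zeta_k=0$ and $\varepsilon_k=-\infty$ if $\zeta_k=1$.

Introduce
$$
a_i=\epsilon_i-\mu_0,\quad b_i=\chi_i-\chi_c,\quad \bar a_i=\frac{a_{i-1}+a_i}2,\quad \bar b_i=\frac{b_{i-1}+b_i}2,\quad \Gamma_i=\bar a_i\bar b_i , \tag{9}
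$$
so that $\bar a_{K+1}=\bar b_{\ell+1}=0$. By (4), $T$ is also tridiagonal in the split basis,
$$
T|s_i\rangle=\bar b_{i+1}|s_{i+1}\rangle+m_i|s_i\rangle-\Phi_i\bar a_i|s_{i-1}\rangle,\qquad m_i=a_ib_i-\frac{\Phi_i+\Phi_{i+1}}2 . \tag{10}
$$
We denote this matrix by $M$. Conjugation sends $T\to-T$ and $a_i\to-a_{N-1-i}$. Reflection leaves $T$ unchanged and sends $m_i\to m_{N-1-i}$ and $\Gamma_i\to\Gamma_{N-i}$.

### 2.3 Continuum limit

For the asymptotics we rescale and shift $H$ and $X$ so that
$$
\epsilon_k=\epsilon\Big(\frac{k+1/2}N\Big),\qquad \chi_n=\chi\Big(\frac{n+1/2}N\Big),\qquad \Phi_i^\pm=\Phi^\pm\Big(\frac iN\Big). \tag{11}
$$
The eigenvalues $\lambda_k$ are then of order one. With $x_0=(\ell+1)/N$ and $\rho=(K+1)/N$, define
$$
a^+(y)=\epsilon(y)-\epsilon(\rho),\quad a^-(y)=-a^+(1-y),\quad b(y)=\chi(y)-\chi(x_0),\quad \Gamma^\pm=a^\pm b,\quad g^\pm=\Phi^\pm+\Gamma^\pm . \tag{12}
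$$
Let $[y]=\sinh(\theta y)/\theta$, where $\kappa=4\theta^2$ is real, and let $\mathcal S$ be the three-dimensional space of solutions of $r'''=\kappa r'$. We assume:

1. The functions $\epsilon$, $\chi$ and $g^\pm$ belong to $\mathcal S$.
2. One has $\Phi^\pm(0)=\Phi^\pm(1)=0$ and $(\Phi^++\Phi^-)'(0)=\chi'(0)\,(\epsilon(1)-\epsilon(0))$.
3. The finitely many parameters, including $\kappa$, $x_0$ and $\rho$, converge as $N\to\infty$. In the limit, $0<x_0,\rho<1$, and $\epsilon'$, $\chi'$, $\Phi^\pm$ are positive on $(0,1)$.

The first two conditions are the continuum form of Terwilliger's classification [17]. Sec. 5 verifies them for each family. Unless stated otherwise, all functions are evaluated with the parameters at the given $N$.

The functions $F^\pm$ below lie in $\mathcal S$, so the combination $G$ does not depend on $y$:
$$
F^\pm(y;u,z)=(u-b)(\pm z-a^\pm)+\Phi^\pm,\qquad G(u,z)=2FF''-F'^2-\kappa F^2 . \tag{13}
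$$
Primes denote $y$ derivatives. Appendix A shows that $F=F^+$ and $F=F^-$ give the same $G$. It is a polynomial of degree at most two in each variable, of the kind known from classical Leonard pairs [20].

The same appendix shows that $J_n^2$ and $B_n+\mu_0$ have smooth profiles $J(x)^2$ and $\mu(x)$, and that
$$
G(b(x),z)=\chi'(x)^2\left[4J(x)^2-(z+\mu(x))^2\right]. \tag{14}
$$
In particular, $G(0,0)=\chi'(x_0)^2v_F(x_0)^2$, where $v_F=\sqrt{4J^2-\mu^2}$ is the local Fermi velocity.

As in Ref. [11], we place the cut in the critical region, so that $v_F(x_0)>0$ in the limit. Then $g^\pm>0$ on $[0,1]$, because $g^\pm(0)>0$ and a zero of $g^\pm=F^\pm(y;0,0)$ would give $G(0,0)\le0$ in (13). For $(u,z)$ near the origin, Appendix A also gives
$$
\int_0^1\left(\frac1{F^+}+\frac1{F^-}\right)dy=\frac{2\pi}{\sqrt{G(u,z)}} . \tag{15}
$$

## 3 Algebraic approach

In this section $N$ is fixed and only bispectrality is assumed. We first find the signs of the eigenvectors of $T$ in the split basis, and then compute $\varepsilon_k$.

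### 3.1 Signs of the eigenvectors

Let $\mathcal A$ and $\bar{\mathcal A}$ also denote the subspaces spanned by the corresponding sites. Let $\mathcal F$ and $\mathcal E$ be those spanned by the filled and empty levels.

In the position basis, the off-diagonal elements of $T$ are $\bar b_{n+1}J_n$. They are positive in $\bar{\mathcal A}$, zero at the cut and negative in $\mathcal A$. In the energy basis they are likewise positive in $\mathcal F$, zero at the Fermi level and negative in $\mathcal E$.

On each of the four subspaces, $T$ is therefore a Jacobi matrix with nondegenerate spectrum. An eigenvalue of $T$ is either double, with one eigenvector in each subspace, or simple, with its eigenvector in one of the intersections $\mathcal A\cap\mathcal F$, $\mathcal A\cap\mathcal E$, $\bar{\mathcal A}\cap\mathcal F$, $\bar{\mathcal A}\cap\mathcal E$.

By (3), $\bar{\mathcal A}\cap\mathcal E$ is spanned by $|s_{K+1}\rangle,\dots,|s_\ell\rangle$. It is nonzero only if $\dim\bar{\mathcal A}>\dim\mathcal F$. By symmetry, $\mathcal A\cap\mathcal F$ is nonzero only under the opposite inequality, and the same alternative holds for the other two intersections.

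A double eigenvalue with $\zeta=1$ would have eigenvectors in both $\mathcal A\cap\mathcal F$ and $\bar{\mathcal A}\cap\mathcal E$, which is impossible. The value $\zeta=0$ is excluded in the same way. The double eigenvalues are thus exactly those with $0<\zeta<1$, and we call them *entangled levels*. The smallest of the four subspaces contains no simple eigenvector, so their number is
$$
\mathcal N=\min(\ell+1,\;N-1-\ell,\;K+1,\;N-1-K).
$$

Fix an entangled level $\lambda$. Its eigenvector in $\bar{\mathcal A}$ has nonzero last component, so it is proportional to $\Pi(H)|0\rangle$ for a monic polynomial $\Pi$ of degree $\ell$. Its energy components are $\Pi(\epsilon_k)\phi_0(\epsilon_k)$. Its projections on $\mathcal F$ and $\mathcal E$ are nonzero eigenvectors of $T$.

We now count sign changes, in the manner of Stieltjes. An eigenvector of a Jacobi matrix with positive (negative) off-diagonal elements has as many sign changes as there are larger (smaller) eigenvalues [21]. The sequence $\Pi(\epsilon_k)$ therefore changes sign at least
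$$
\mathcal N-1+\#\{\text{simple eigenvalues in }\mathcal F\text{ above }\lambda\}+\#\{\text{simple eigenvalues in }\mathcal E\text{ below }\lambda\}
$$
times. It cannot change sign more than $\ell$ times.

Suppose first that $\bar{\mathcal A}$ is the smallest subspace. Then $\mathcal N-1=\ell$ and both counts vanish, which gives the following ordering. *The eigenvalues on $\mathcal A\cap\mathcal F$ and $\bar{\mathcal A}\cap\mathcal E$ lie below all entangled levels. Those on $\mathcal A\cap\mathcal E$ and $\bar{\mathcal A}\cap\mathcal F$ lie above them.* This statement is invariant under the three symmetries of Sec. 2.1, which permute the four subspaces transitively. It therefore holds in all cases.

With this ordering, the number of sign changes is always
$$
\mathcal N-1+\dim(\bar{\mathcal A}\cap\mathcal F)+\dim(\bar{\mathcal A}\cap\mathcal E)=\ell .
$$
Hence $\Pi$ has real zeros $t_1<\dots<t_\ell$ with $t_j>\epsilon_{j-1}$.

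Now apply the factors $H-t_1,H-t_2,\dots$ to $|s_0\rangle$ in this order. The $j$th factor meets only vectors with $i\le j-1$, on which it acts as $|s_i\rangle\to|s_{i+1}\rangle-(t_j-\epsilon_i)|s_i\rangle$ with $t_j-\epsilon_i>0$. By induction,
$$
\Pi(H)|0\rangle=\sum_{i=0}^{\ell}v_i|s_i\rangle,\qquad (-1)^{\ell-i}v_i>0,\qquad v_\ell=1,\qquad v_0=\Pi(\epsilon_0). \tag{16}
$$

### 3.2 Exact entanglement spectrum

Let $D_{[i,j]}(\lambda)$ be the determinant of $\lambda-M$ restricted to the indices $i,\dots,j$. With $D_{[j+1,j]}=1$ and $D_{[j+2,j]}=0$, it satisfies
$$
D_{[i,j]}=(\lambda-m_i)D_{[i+1,j]}+\Phi_{i+1}\Gamma_{i+1}D_{[i+2,j]} . \tag{17}
$$
The eigenvalue equation for (16) reads $\bar b_iv_{i-1}=(\lambda-m_i)v_i+\Phi_{i+1}\bar a_{i+1}v_{i+1}$. We compare it with (17) and use $\bar b_i<0$ for $i\le\ell$. At every entangled level this gives
$$
D_{[0,\ell]}=0,\qquad D_{[i,\ell]}=v_{i-1}\,\bar b_i\cdots\bar b_\ell>0\qquad(1\le i\le\ell+1). \tag{18}
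$$
By reflection, $D_{[\ell+1,N-2]}>0$ as well. Since $\Gamma_{\ell+1}=0$, the polynomials
$$
P^\pm(\lambda)=\frac{D^\pm_{[1,N-2]}(\lambda)}{\Phi_1^\pm\cdots\Phi^\pm_{N-1}} \tag{19}
$$
factorize, with $D_{[1,N-2]}=D_{[1,\ell]}D_{[\ell+1,N-2]}$.

Let $\psi\in\mathcal A$, $\bar\psi\in\bar{\mathcal A}$, $\varphi\in\mathcal F$ and $\bar\varphi\in\mathcal E$ be the unit eigenvectors of the level $\lambda$. By (16) and (18), $D^+_{[1,\ell]}(\lambda)=|\Pi(\epsilon_0)\,\bar b_1\cdots\bar b_\ell|$. For the conjugate pair, $\bar\psi$ has eigenvalue $-\lambda$, and the same expression holds with $\epsilon_{N-1}$ in place of $\epsilon_0$. This gives the first relation below, and reflection gives the second:
$$
\frac{D^+_{[1,\ell]}(\lambda)}{D^-_{[1,\ell]}(-\lambda)}=\left|\frac{\langle\epsilon_0|\bar\psi\rangle\,\phi_0(\epsilon_{N-1})}{\langle\epsilon_{N-1}|\bar\psi\rangle\,\phi_0(\epsilon_0)}\right|,\qquad
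\frac{D^+_{[\ell+1,N-2]}(\lambda)}{D^-_{[\ell+1,N-2]}(-\lambda)}=\left|\frac{\langle\epsilon_{N-1}|\psi\rangle\,\phi_{N-1}(\epsilon_0)}{\langle\epsilon_0|\psi\rangle\,\phi_{N-1}(\epsilon_{N-1})}\right| . \tag{20}
$$

With a suitable choice of signs,
$$
\psi=\sqrt\zeta\,\varphi+\sqrt{1-\zeta}\,\bar\varphi,\qquad \bar\psi=\sqrt{1-\zeta}\,\varphi-\sqrt\zeta\,\bar\varphi .
$$
The state $|\epsilon_0\rangle$ overlaps only with $\varphi$, and $|\epsilon_{N-1}\rangle$ only with $\bar\varphi$. In the product of the two relations (20), the overlaps therefore combine to $(1-\zeta)/\zeta=e^\varepsilon$. By (6) and its conjugate, the remaining factor is $\prod\Phi^+_i/\prod\Phi^-_i$.

We have proved that, *for every bispectral chain and every entangled level,*
$$
\boxed{\;\varepsilon_k=\ln P^+(\lambda_k)-\ln P^-(-\lambda_k)\;} \tag{21}
$$
*and the arguments of both logarithms are positive.* On the entangled modes, $e^h$ is thus an explicit rational function of $T_{\mathcal A}$, which is computed from the recursion (17) alone.

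## 4 Asymptotic approach

We now evaluate (21) under the assumptions of Sec. 2.3. The positivity in (18) lets us bound each determinant from both sides with a trial sequence.

### 4.1 Comparison inequality

The argument resembles Barta's local-energy bounds for a ground state. Choose positive numbers $\Gamma_0$ and $w_0,\dots,w_{\ell+1}$, and define
$$
\Lambda_i=m_i+\Phi_{i+1}w_{i+1}-\frac{\Gamma_i}{w_i}\quad(0\le i\le\ell),\qquad Z=\frac{w_0}{\Gamma_0}\prod_{i=1}^{\ell+1}\Phi_iw_i . \tag{22}
$$
At an entangled level $\lambda_k$, set $W_i=D_{[i,\ell]}+(\Gamma_i/w_i)D_{[i+1,\ell]}$. Then (17) becomes
$$
W_i=\Phi_{i+1}w_{i+1}W_{i+1}+(\lambda_k-\Lambda_i)D_{[i+1,\ell]} . \tag{23}
$$
We have $W_{\ell+1}=1$, and (18) gives $W_0=\Gamma_0D_{[1,\ell]}/w_0$. The last term of (23) has the sign of $\lambda_k-\Lambda_i$. Iterating, we obtain
$$
\lambda_k\ge\max_i\Lambda_i\ \Rightarrow\ D_{[1,\ell]}(\lambda_k)\ge Z,\qquad
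\lambda_k\le\min_i\Lambda_i\ \Rightarrow\ D_{[1,\ell]}(\lambda_k)\le Z . \tag{24}
$$

### 4.2 Expansion of the spectrum

We look for a trial sequence with almost constant $\Lambda_i$. To leading order, the condition $\Lambda_i=\lambda$ reads
$$
\lambda=\Phi\,(w-1)+\Gamma\,(1-1/w). \tag{25}
$$
With $\sigma=\lambda+\Phi-\Gamma$, we take the solution
$$
w(y;\lambda)=\frac{\Delta+\sigma}{2\Phi}=\frac{2\Gamma}{\Delta-\sigma},\qquad
\Delta=\sqrt{\sigma^2+4\Phi\Gamma}=\sqrt{(\lambda+g)^2-4\lambda\Gamma} . \tag{26}
$$
It satisfies $\Delta=\Phi w+\Gamma/w$ and $\partial_\lambda\ln w=1/\Delta$.

Using the limiting parameters, define
$$
L^\pm=\min_{y:\,\Gamma^\pm\le0}\big(\sqrt{\Phi^\pm}-\sqrt{-\Gamma^\pm}\big)^2,\qquad U^\pm=\min\big(\Gamma^\pm(0),\Gamma^\pm(1)\big),
$$
$$
I=\big(-\min(L^+,U^-),\ \min(L^-,U^+)\big). \tag{27}
$$
Since $g^\pm>0$, the interval $I$ contains $0$.

Suppose that $-L<\lambda<U$. Then $\sigma>2\sqrt{-\Phi\Gamma}$ wherever $\Gamma\le0$, and $\sigma<0$ at $y=0,1$. At all other points $\Phi\Gamma>0$. Hence $\Delta$ and $w$ are positive and analytic on all of $[0,1]$, and there are no turning points.

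For $\lambda\in I$, this applies to both $w^+(y;\lambda)$ and $w^-(y;-\lambda)$. The bounds are uniform on compact subsets of $I$ for large $N$. Appendix B shows that $I$ is the limiting range of the entangled levels.

Fix an order $n\ge1$, and with $y_i=i/N$ put
$$
w_i=w(y_i;\lambda)\exp\Big(\sum_{j=1}^nN^{-j}\eta_j(y_i)\Big). \tag{28}
$$
Since $\epsilon,\chi\in\mathcal S$, one has exactly $\Gamma_i=\cosh^2(\theta/N)\,\Gamma(y_i)$. We use this formula to define $\Gamma_0$ as well.

Expand $\Lambda_i$ about $y=(i+\frac12)/N$, where $m_i=\Gamma-\Phi+O(N^{-2})$. The term of order $1/N$ is $\Delta\eta_1+\Delta'/2$, so we choose $\eta_1=-\Delta'/(2\Delta)$. The term of order $N^{-j}$ is $\Delta\eta_j$ plus an expression in $\eta_1,\dots,\eta_{j-1}$, so it can be cancelled in turn. This yields $\Lambda_i=\lambda+O(N^{-n-1})$, uniformly in $i$.

The Euler–Maclaurin formula now expands $\ln Z$ in powers of $1/N$. At order $N^0$, the sum of the $\ln w_i$ contributes
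$$
\tfrac12\ln\big(w(0)w(x_0)\big)-\tfrac12\ln\big(\Delta(x_0)/\Delta(0)\big).
$$
Using $\Delta(0)=\Gamma(0)/w(0)$ and $\Delta(x_0)=\Phi(x_0)w(x_0)$, we find
$$
\ln Z=\sum_{i=1}^{\ell+1}\ln\Phi_i+N\int_0^{x_0}\ln w\,dy-\tfrac12\ln\big(\Gamma(0)\Phi(x_0)\big)+O(1/N). \tag{29}
$$
The higher coefficients are analytic in $\lambda$. Those of $N^{-j}$ with $j<n$ do not depend on $n$.

The reflected pair gives the same expression on $[x_0,1]$ for $D_{[\ell+1,N-2]}$. In the sum of the two, $\ln\Phi_{\ell+1}=\ln\Phi(x_0)$ appears twice, and one copy cancels against the boundary terms. The trial value of $\ln P$ is therefore
$$
N\int_0^1\ln w\,dy-\tfrac12\ln\big(\Gamma(0)\Gamma(1)\big)+O(1/N).
$$
By (12), the product $\Gamma(0)\Gamma(1)$ is the same for the conjugate pair, so the constant term drops out of (21). We write the trial value of $\ln P^+(\lambda)-\ln P^-(-\lambda)$ as $E_n(\lambda)+O(N^{-n})$, with $E_n=Nf+\sum_{j=1}^{n-1}N^{-j}f_j$.

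To apply (24), shift the parameter of each trial sequence by a sufficiently large multiple of $\pm N^{-n-1}$. All $\Lambda_i$ then lie on the required side, and $\ln Z$ changes by $O(N^{-n})$. Uniformly for $\lambda$ in a compact subset of $I$, we obtain
$$
\lambda_k\ge\lambda\ \Rightarrow\ \varepsilon_k\ge E_n(\lambda)-O(N^{-n}),\qquad
\lambda_k\le\lambda\ \Rightarrow\ \varepsilon_k\le E_n(\lambda)+O(N^{-n}). \tag{30}
$$
By Appendix B, these implications also hold for the levels with $\varepsilon_k=\pm\infty$.

Taking $\lambda=\lambda_k$ proves the main asymptotic result. *For every $n\ge1$, and uniformly for the eigenvalues $\lambda_k$ of $T_{\mathcal A}$ in a compact subset of $I$,*
$$
\boxed{\;\varepsilon_k=Nf(\lambda_k)+\sum_{j=1}^{n-1}\frac{f_j(\lambda_k)}{N^j}+O(N^{-n})\;} \tag{31}
$$
*where $f$ and the $f_j$ are analytic, and*
$$
f(\lambda)=\int_0^1\ln\frac{w^+(y;\lambda)}{w^-(y;-\lambda)}\,dy . \tag{32}
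$$
On the span of these modes, $h=Nf(T_{\mathcal A})+O(1/N)$ in operator norm. The estimate includes levels with $\varepsilon_k$ of order $N$, far outside the range of CFT.

### 4.3 Scaling function

Since $g^\pm>0$, we have $w^\pm(y;0)=1$ and hence $f(0)=0$. The function $f$ is strictly increasing, because
$$
f'(\lambda)=\int_0^1\left(\frac1{\Delta^+(y;\lambda)}+\frac1{\Delta^-(y;-\lambda)}\right)dy .
$$

To evaluate this integral, fix a small $R>0$ and take $|\lambda|\ll R^2$. On the circle $u=Re^{i\vartheta}$, $z=\lambda/u$, one has $F^\pm=g^\pm\pm\lambda-ua^\pm\mp zb$. The average of $1/F^\pm$ over $\vartheta$ is then exactly $1/\Delta^\pm(y;\pm\lambda)$, by the last form of (26). Averaging (15) gives
$$
f'(\lambda)=\int_0^{2\pi}\frac{d\vartheta}{\sqrt{G(Re^{i\vartheta},\lambda R^{-1}e^{-i\vartheta})}} . \tag{33}
$$

The polynomial $Q_\lambda(u)=-u^2G(u,\lambda/u)$ has degree at most four and exactly two zeros in $|u|<R$. For $\lambda\ne0$ it is positive at $u=0$, by (14), and negative at $u=\pm R$. The zeros are therefore real, with $u_1<0<u_2$. Shrinking the contour onto them yields
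$$
f'(\lambda)=2\int_{u_1}^{u_2}\frac{du}{\sqrt{Q_\lambda(u)}} . \tag{34}
$$
This is a complete elliptic integral, and its analytic continuation gives $f'$ on all of $I$.

By (14), the integrand of (34) is $dx/\sqrt{(\lambda+b\mu)^2-4b^2J^2}$. Thus $Nf$ is the action for tunnelling across the cut at fixed value $\lambda$ of the classical symbol $b(x)(2J(x)\cos q-\mu(x))$ of $T$.

The average in (33) selects the terms of $G^{-1/2}$ with equal powers of $u$ and $z$. Hence
$$
f(\lambda)=\sum_{m\ge1}c_m\lambda^m,\qquad c_m=\frac{2\pi}{m!\,(m-1)!}\,(\partial_u\partial_z)^{m-1}G^{-1/2}\Big|_{u=z=0} . \tag{35}
$$
The first coefficient is
$$
c_1=\frac{2\pi}{\chi'(x_0)\,v_F(x_0)},
$$
which proves the CFT prediction of Ref. [11]. Every higher coefficient is also local. By (14), it is a derivative of $1/(\chi'v_F)$ with respect to $\chi(x_0)$ and the chemical potential.

For the low-lying levels, the term $f_1(0)/N$ is as large as the quadratic one. It is computed in Appendix C. With $\nu_k=N\lambda_k$, the result is
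$$
\varepsilon_k=c_1\nu_k+\frac{c_2\nu_k^2+c_0}N+O\Big(\frac{1+|\nu_k|^3}{N^2}\Big),\qquad c_0=f_1(0)=\frac\pi4\,\partial_u\partial_z\sqrt G\,\Big|_{u=z=0} . \tag{36}
$$
At a particle-hole symmetric point, $G$ is even in $z$. Then $c_0$ and all even $c_m$ vanish.

### 4.4 Reduced density matrix and entropy

Let $\rho_{\rm BW}$ be the normalized Gaussian state whose EH has hopping matrix $c_1NT_{\mathcal A}$. It has the same modes as $\rho_{\mathcal A}$, with energies $\varepsilon_k^0=c_1\nu_k$. To compare the two states, we need to count the low-lying levels. We use the displacement-rank method, which Ref. [22] applied to the homogeneous chain.

Let $Y$ be the block of $C$ with rows in $\mathcal A$ and columns in $\bar{\mathcal A}$. Its nonzero singular values are $\varsigma=1/(2\cosh(\varepsilon_k/2))$. Since $X$ is tridiagonal in the energy basis, $[X,C]$ has rank two. Hence $X_{\mathcal A}Y-YX_{\bar{\mathcal A}}$ has rank at most two.

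After subtracting $\chi_c$, the spectra of $X_{\mathcal A}$ and $X_{\bar{\mathcal A}}$ lie in intervals $[\alpha,\beta]$ and $[-\beta,-\alpha]$, with $\beta/\alpha=O(N)$. Under these conditions, Beckermann and Townsend [23] prove that the decreasingly ordered singular values obey $\varsigma_{1+2j}\le4\varsigma_1\exp(-\pi^2j/\ln(4\beta/\alpha))$. It follows that
$$
\#\{k:|\varepsilon_k|\le E\}=O\big((1+E)\ln N\big). \tag{37}
$$

Fix a small $\lambda_*>0$. For $|\lambda_k|\le\lambda_*$ and large $N$, Eq. (36) gives
$$
|\varepsilon_k-\varepsilon_k^0|\le\mathrm{const}\cdot\frac{1+(\varepsilon_k^0)^2}N\le1+\frac{|\varepsilon_k^0|}2 .
$$
For $|\lambda_k|>\lambda_*$, Eq. (30) shows that $\varepsilon_k$ and $\varepsilon_k^0$ have the same sign, and that both exceed a fixed multiple of $N$ in modulus.

Let $\Theta$ be any function whose derivative decays exponentially at $\pm\infty$. The second group of levels contributes an exponentially small amount to the sum below. For the first group we use the mean value theorem and (37). This gives
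$$
\sum_k|\Theta(\varepsilon_k)-\Theta(\varepsilon_k^0)|^j=O(N^{-j}\ln N),\qquad j=1,2. \tag{38}
$$

The entropy is a sum over modes of such a function, and so is every Rényi entropy of positive index. For the state itself, take $\Theta=\arctan e^{\varepsilon/2}$. The fidelity of the two commuting states is then $\mathsf F=\prod_k\cos(\Theta(\varepsilon_k)-\Theta(\varepsilon_k^0))$, so $1-\mathsf F^2$ is at most the sum (38) with $j=2$. The inequality $\|\rho_{\mathcal A}-\rho_{\rm BW}\|_1\le2\sqrt{1-\mathsf F^2}$ [24] now gives
$$
\boxed{\;\|\rho_{\mathcal A}-\rho_{\rm BW}\|_1=O\Big(\frac{\sqrt{\ln N}}N\Big),\qquad |S-S_{\rm BW}|=O\Big(\frac{\ln N}N\Big)\;} \tag{39}
$$
If $c_0=c_2=0$, the same argument improves both bounds by a factor $1/N$.

## 5 Examples

We now specialize to the families of Ref. [11] and to two further ones. The numbers $-\Phi_i^+$ and $\Phi_i^-$ are the first and second split sequences tabulated in Ref. [25]. They can also be obtained from the potentials $B_n$ through (A.3).

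When $\epsilon(0)=\chi(0)=0$, we write $\mathsf X=\chi(x_0)+u$ and $\mathsf E=\epsilon(\rho)+z$. Eq. (A.2) then becomes
$$
[1]^2G=4\mathsf X\mathsf E\,(\chi(1)-\mathsf X)(\epsilon(1)-\mathsf E)-\Big(2\mathsf X\mathsf E\cosh\theta+[1]\big(\Phi^{+\prime}(0)-\chi'(0)\mathsf E-\epsilon'(0)\mathsf X\big)\Big)^2 . \tag{40}
$$
We also use the standard integral
$$
\int_{u_1}^{u_2}\frac{du}{\sqrt{\prod_{j=0}^3(u-u_j)}}=\frac{\pi}{\mathrm{agm}\big(\sqrt{(u_3-u_1)(u_2-u_0)},\sqrt{(u_3-u_2)(u_1-u_0)}\big)} , \tag{41}
$$
where $u_0<u_1<u_2<u_3$ and agm is the arithmetic-geometric mean.

### 5.1 Krawtchouk chain

Before rescaling, $\epsilon_k=k$, $\chi_n=n$, $\Phi_i^+=p\,i(N-i)$ and $\Phi_i^-=(1-p)\,i(N-i)$.

As an illustration of (21), take $N=3$ and $K=\ell=0$. The only entangled level is $\lambda=\frac14-p$, and
$$
P^+(\lambda)=\frac1{4p},\qquad P^-(-\lambda)=\frac{2-p}{4(1-p)^2}.
$$
This gives $\zeta=1-(1-p)^2$, which is indeed the weight of the lowest orbital on $\mathcal A$.

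After rescaling, $\theta=0$, $\epsilon=\chi=y$, $\Phi^+=py(1-y)$ and $\Phi^-=(1-p)y(1-y)$. Conditions 1 and 2 hold, and
$$
G=4(1-p)\mathsf X\mathsf E-(\mathsf X+\mathsf E-p)^2 .
$$
At half filling, put $\xi=x_0-\frac12$, so that $v_F^2=p(1-p)-\xi^2$. Eqs. (35) and (36) give
$$
c_2=-\pi(1-2p)\frac{v_F^2+3\xi^2}{v_F^5},\qquad c_0=\frac{\pi(1-2p)\,p(1-p)}{4v_F^3},\qquad c_3\big|_{p=1/2}=\frac\pi2\,\frac{v_F^2+5\xi^2}{v_F^7}. \tag{42}
$$
This explains the numerical finding of Ref. [11] that the deviations are cubic at $p=\frac12$ and quadratic otherwise.

For a cut in the middle, $Q_\lambda=u^4-\big(p(1-p)+2(1-2p)\lambda\big)u^2+\lambda^2$. Then (34) and (41) give
$$
f'(\lambda)=\frac{2\pi}{\mathrm{agm}\big(\sqrt{(1-p)(p+4\lambda)},\sqrt{p(1-p-4\lambda)}\big)},\qquad I=\Big(-\frac p4,\frac{1-p}4\Big). \tag{43}
$$

### 5.2 Dual Hahn and Hahn chains

Both families have $\theta=0$. We set $(x_1,x_2)=(\gamma,\delta)/N$ for the dual Hahn chain and $(x_1,x_2)=(\alpha,\beta)/N$ for the Hahn chain, and write $s=x_1+x_2$.

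| Chain | $\epsilon(y)$ | $\chi(y)$ | $\Phi^+(y)$ | $\Phi^-(y)$ |
|---|---|---|---|---|
| dual Hahn | $y(y+s)$ | $y$ | $y(1-y)(y+x_1)$ | $y(1-y)(1-y+x_2)$ |
| Hahn | $y$ | $y(y+s)$ | $y(1-y)(y+x_1)$ | $y(1-y)(y+x_2)$ |

The cubic terms cancel in $g^\pm$, and condition 2 is immediate. Condition 3 holds whenever $x_1$ and $x_2$ have nonnegative limits.

For the dual Hahn chain,
$$
G=4\mathsf X\mathsf E(1-\mathsf X)(1+s-\mathsf E)-(2\mathsf X\mathsf E+x_1-\mathsf E-s\mathsf X)^2 . \tag{44}
$$
The Hahn case follows by exchanging $\mathsf X$ and $\mathsf E$. The slopes $c_1$ are $2\pi/v_F(x_0)$ and $2\pi/((2x_0+s)v_F(x_0))$, respectively, as predicted in Ref. [11].

### 5.3 Racah and $q$-Racah chains

Take $\alpha=-N$ and $(x_1,x_2,x_3)=(\beta,\gamma,\delta)/N$. The Racah chain has $\theta=0$. The $q$-Racah chain with $q=e^{2\theta/N}$ and parameters $q^\alpha,q^\beta,q^\gamma,q^\delta$ has real $\theta\ne0$. In both cases,
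$$
\begin{aligned}
\epsilon&=[y][y+x_2+x_3], & \Phi^+&=[y][1-y][y+x_2][y+x_1+x_3],\\
\chi&=[y][y+x_1-1], & \Phi^-&=[y][1-y][1-y+x_3][y+x_1-x_2-1].
\end{aligned} \tag{45}
$$
The terms $e^{\pm4\theta y}$ cancel in $g^\pm$, which gives condition 1. At $\theta=0$, the quartic and cubic terms cancel instead. Condition 2 is the identity
$$
[x_2][x_1+x_3]+[1+x_3][x_1-x_2-1]=[x_1-1][1+x_2+x_3].
$$
Condition 3 holds, for example, when the limits satisfy $x_2,x_3\ge0$ and $x_1>1+x_2$.

The results of Sec. 4 therefore apply, with $G$ given by (40). The operator $c_1NT_{\mathcal A}$ corresponds to the inverse temperature
$$
\tilde\beta(x)=\frac{\chi(x)-\chi(x_0)}{\chi'(x_0)v_F(x_0)}=\frac{[x-x_0]\,[x+x_0+x_1-1]}{[2x_0+x_1-1]\,v_F(x_0)} . \tag{46}
$$
For $\theta=0$ this is the parabola of Ref. [11]. For $\theta\neq0$ it is hyperbolic, which answers the question raised there about the $q$-Racah chain.

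### 5.4 Homogeneous chain

Let $J_n=-\frac12$ and $B_n=0$, and put $\omega=\pi/(N+1)$ and $t=\omega(Ny+\frac12)$. Then $\kappa=-(N\omega)^2$ and
$$
\epsilon=\chi=-\cos t,\qquad \Phi^\pm=\sin^2t-\sin(\omega/2)\sin t .
$$
These functions satisfy conditions 1 to 3.

Write $X_0=-\cos\pi x_0$ and $E_0=-\cos\pi\rho$. In the limit $N\to\infty$,
$$
G=\pi^2\big(1-(X_0+u)^2\big)\big(1-(E_0+z)^2\big).
$$
The zeros of $Q_\lambda$ are $\pm1-X_0$ and $\pm\lambda/(1\mp E_0)$. With $\gamma_{\pm\pm}=(1\pm X_0)(1\pm E_0)$, where the two signs are independent, Eq. (41) gives
$$
f'(\lambda)=\frac2{\mathrm{agm}\big(\sqrt{(\gamma_{+-}+\lambda)(\gamma_{-+}+\lambda)},\sqrt{(\gamma_{++}-\lambda)(\gamma_{--}-\lambda)}\big)} . \tag{47}
$$
This is the scaling function sought in Ref. [7], for the open chain at any filling and any subsystem size.

As a check, take half filling and a short subsystem, $X_0\to1$, with $\tau=\lambda/(1-X_0)$ fixed. Then
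$$
f'\propto\frac1{\mathrm{agm}(\sqrt{1+\tau},\sqrt{1-\tau})}={}_2F_1\big(\tfrac14,\tfrac34;1;\tau^2\big).
$$
Integrating in $\tau$ gives the ${}_3F_2$ function that Eisler and Peschel found for the infinite chain [6].

## 6 Discussion

For bispectral chains, the commuting operator determines the entanglement energies through the explicit formula (21). In the scaling limit, this relation is governed by a single polynomial $G$, which encodes the local Fermi velocity. Its value at the cut gives the CFT slope, and its derivatives give all nonlinear terms. These terms are of order $N$ in the EH, but (39) shows that their effect on the state vanishes as $N\to\infty$.

The asymptotic results have limits. The expansion (31) is not uniform at the ends of $I$. For the extreme levels we have only the exact formula and the one-sided bounds (30), so we have not determined the individual long-range hopping amplitudes of $h$. The scaling assumptions also exclude a fixed $q\ne1$, although (21) still applies when the spectra are monotone. Finally, we have related $\varepsilon_k$ to $\lambda_k$ without locating the $\lambda_k$ themselves. A quantization condition for them, combined with (39), would give the constant term of the entropy.

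It would also be interesting to adapt the argument to infinite families and to the trapped Fermi gas [10]. There the second end of the split basis is missing and would have to be replaced by an asymptotic condition.

## Appendix A. Properties of the polynomial $G$

Every $r\in\mathcal S$ can be written as
$$
[1]^2r(y)=r(0)[1-y]^2+\mathsf B\,[y][1-y]+r(1)[y]^2,\qquad \mathsf B=[1]r'(0)+2r(0)\cosh\theta=2r(1)\cosh\theta-[1]r'(1). \tag{A.1}
$$
Condition 3 forces $\kappa\ge-\pi^2$ in the limit, so $[y]>0$ on $(0,1]$. Evaluating the derivatives of (A.1) at $y=0$ gives
$$
[1]^2\,(2rr''-r'^2-\kappa r^2)=4r(0)r(1)-\mathsf B^2 . \tag{A.2}
$$

From (13), $F^+(0)F^+(1)=F^-(0)F^-(1)$. Using condition 2, we also have
$$
(F^++F^-)(0)=(u-b(0))(a(1)-a(0)),\qquad (F^++F^-)'(0)=-(u-b(0))(a'(0)+a'(1)).
$$
The two expressions for $\mathsf B$ in (A.1), applied to $r=a$, give $[1](a'(0)+a'(1))=2(a(1)-a(0))\cosh\theta$. Hence the coefficients of $F^+$ and $F^-$ obey $\mathsf B^-=-\mathsf B^+$. By (A.2), the two functions define the same $G$.

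To prove (15), take real $(u,z)$ near the origin. Substitute $t=\sqrt{F^\pm(1)/F^\pm(0)}\,[y]/[1-y]$, which runs from $0$ to $\infty$. With $p^2=F^\pm(0)F^\pm(1)$, one finds
$$
\frac{dy}{F^\pm}=\frac{[1]\,dt}{p\pm\mathsf B^+t+pt^2}.
$$
The two integrals join into one over the real line, equal to $2\pi[1]/\sqrt{4p^2-(\mathsf B^+)^2}=2\pi/\sqrt G$. The identity extends to complex $(u,z)$ by analyticity.

It remains to prove (14). By (4), the eigenvectors of $X$ are
$$
J_0\cdots J_{n-1}|n\rangle=|s_n\rangle-\frac{\Phi_n}{\chi_n-\chi_{n-1}}|s_{n-1}\rangle+\frac{\Phi_n\Phi_{n-1}}{(\chi_n-\chi_{n-1})(\chi_n-\chi_{n-2})}|s_{n-2}\rangle+\dots
$$
We apply $H$ and compare the coefficients of $|s_n\rangle$ and $|s_{n-1}\rangle$. This gives
$$
-B_n=\epsilon_n+\frac{\Phi_{n+1}}{\chi_{n+1}-\chi_n}-\frac{\Phi_n}{\chi_n-\chi_{n-1}}, \tag{A.3}
$$
$$
J_{n-1}^2=\frac{\Phi_n}{\chi_n-\chi_{n-1}}\left(\epsilon_n-\epsilon_{n-1}+\frac{\Phi_{n-1}}{\chi_n-\chi_{n-2}}-\frac{\Phi_n}{\chi_n-\chi_{n-1}}+\frac{\Phi_{n+1}}{\chi_{n+1}-\chi_{n-1}}\right).
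$$
Expand these about $x=(n+\frac12)/N$ and $x=n/N$, respectively, using $\chi(x+\frac d2)-\chi(x-\frac d2)=[d]\chi'(x)$ and $\chi'''=\kappa\chi'$. Up to corrections $O(N^{-2})$ in the interior of the chain, the profiles are
$$
\mu=-a-\Big(\frac\Phi{\chi'}\Big)',\qquad 4J^2\chi'^2=\Phi\Big(4\epsilon'\chi'+2\Phi''-2\Phi'\frac{\chi''}{\chi'}+\Phi\frac{\chi''^2}{\chi'^2}-\kappa\Phi\Big). \tag{A.4}
$$

Now evaluate (13) at $y=x$ and $u=b(x)$. There
$$
F^+=\Phi,\qquad F^{+\prime}=\Phi'-\chi'(z-a),\qquad F^{+\prime\prime}=\Phi''+2\epsilon'\chi'-\chi''(z-a).
$$
Thus $G$ is quadratic in $z$, with leading coefficient $-\chi'^2$. Its maximum lies at $z=-\mu$ and equals the second expression in (A.4). This proves (14).

## Appendix B. Location of the levels

At an entangled level, (17) and (18) give $(\lambda-m_0)D_{[1,\ell]}=-\Phi_1\Gamma_1D_{[2,\ell]}<0$. Hence $\lambda<m_0$, and by reflection $\lambda<m_{N-1}$. It follows that $\lambda\le U^++o(1)$.

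For the lower bound we may assume $K\le\ell$, by reflection. The block of $M$ with indices $K+1,\dots,\ell$ represents $T$ on $\bar{\mathcal A}\cap\mathcal E$. It is similar to a symmetric matrix with diagonal elements $m_i$ and off-diagonal elements $\sqrt{-\Phi_i\Gamma_i}$. By Gershgorin's theorem, its eigenvalues are at most
$$
\max_{\Gamma\le0}\big(\Gamma-\Phi+2\sqrt{-\Phi\Gamma}\big)+o(1)=-L^++o(1).
$$

If $\rho<x_0$ in the limit, a test vector that is constant on about $\sqrt N$ consecutive indices shows that this bound is attained. The ordering of Sec. 3.1 then gives $\lambda\ge-L^+-o(1)$ for the entangled levels. If $\rho=x_0$ in the limit, the same conclusion follows from $D_{[\ell,\ell]}=\lambda-m_\ell>0$, since $m_\ell\to-\Phi(x_0)=-L^+$.

The conjugate pair gives the corresponding bounds with $L^-$ and $U^-$. All entangled levels therefore lie within $o(1)$ of the closure of $I$. For large $N$, the levels with $\varepsilon_k=-\infty$ lie to the left of any compact subset of $I$, and those with $\varepsilon_k=+\infty$ lie to its right.

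Finally, $T_{\mathcal A}$ is a bounded Jacobi matrix with slowly varying entries. Its limiting eigenvalue distribution is the average over $x\in(x_0,1)$ of the arcsine laws with centre $-b\mu$ and half-width $2|bJ|$ [26]. The function $J^2$ is analytic on $(0,1)$ and nonzero at $x_0$, so this distribution has no atoms. Since $\mathcal N$ is proportional to $N$, a sufficiently large compact subset of $I$ contains all but an arbitrarily small fraction of the entangled levels.

## Appendix C. Calculation of $f_1(0)$

At $\lambda=0$ we have $w=1$, $\Delta=g$, $\sigma=\Phi-\Gamma$ and $\eta_1=-g'/(2g)$. To second order,
$$
m_i=\Gamma-\Phi-\frac{\Phi''+\epsilon''(\rho)\,b+\chi''(x_0)\,a}{8N^2},\qquad \Gamma_i=\Big(1+\frac\kappa{4N^2}\Big)\Gamma(y_i).
$$
We use $a''=\kappa a+\epsilon''(\rho)$ and $b''=\kappa b+\chi''(x_0)$. The term of order $N^{-2}$ in $\Lambda_i$ then vanishes if
$$
g\eta_2=\tfrac14(\Gamma''-a'b')-\tfrac12\sigma\eta_1^2-\tfrac12(\sigma\eta_1)' ,
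$$
that is,
$$
\eta_2=\frac{\Gamma''-a'b'}{4g}+\frac{\sigma g'^2}{8g^3}-\frac12\Big(\frac{\sigma\eta_1}g\Big)' .
$$

The coefficient of $1/N$ in (29) is $\int_0^{x_0}\eta_2\,dy+\frac12(\eta_1(0)+\eta_1(x_0))$. The ratio $\sigma/g$ equals $-1$ at $y=0$ and $+1$ at $y=x_0$, so the total derivative cancels the boundary terms. Adding the reflected part gives $f_1(0)=\mathcal I^+-\mathcal I^-$, where
$$
8\,\mathcal I=\int_0^1\left(\frac{2(\Gamma''-a'b')}g+\frac{(g-2\Gamma)g'^2}{g^3}\right)dy .
$$

On the other hand, $G/F=2F''-F'^2/F-\kappa F$, with $F^+=g-ua-zb+uz$. Differentiating at $u=z=0$ gives
$$
\partial_u\partial_z\frac G{F^+}=-\kappa+\frac{2(\Gamma''-a'b')}g+\frac{(g-2\Gamma)g'^2}{g^3}-2\Big(\frac{\Gamma'}g\Big)' .
$$
For the conjugate pair, the left-hand side changes sign because $z\to-z$. Since $g=\Gamma$ at both ends of the interval,
$$
8\,\mathcal I^\pm=\pm\,\partial_u\partial_z\int_0^1\frac G{F^\pm}\,dy+\kappa+2\,\frac{\Gamma^{\pm\prime}}{\Gamma^\pm}\bigg|_0^1 .
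$$
By (12), the last term is the same for both signs. Subtracting and using (15), we obtain $8f_1(0)=2\pi\,\partial_u\partial_z\sqrt G$, which is the value of $c_0$ in (36).

## References

[1] M. Dalmonte, V. Eisler, M. Falconi and B. Vermersch, Ann. Phys. (Berlin) **534**, 2200064 (2022).

[2] J. J. Bisognano and E. H. Wichmann, J. Math. Phys. **16**, 985 (1975); **17**, 303 (1976).

[3] J. Cardy and E. Tonni, J. Stat. Mech. (2016) 123103.

[4] E. Tonni, J. Rodríguez-Laguna and G. Sierra, J. Stat. Mech. (2018) 043105.

[5] D. Slepian, Bell Syst. Tech. J. **57**, 1371 (1978).

[6] V. Eisler and I. Peschel, J. Phys. A **50**, 284003 (2017).

[7] V. Eisler and I. Peschel, *Properties of the entanglement Hamiltonian for finite free-fermion chains*, arXiv:1805.00078.

[8] F. A. Grünbaum, L. Vinet and A. Zhedanov, *Algebraic Heun operator and band-time limiting*, arXiv:1711.07862.

[9] N. Crampé, R. I. Nepomechie and L. Vinet, J. Stat. Mech. (2019) 093101.

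[10] R. Bonsignori and V. Eisler, *Entanglement Hamiltonian for inhomogeneous free fermions*, arXiv:2403.14766.

[11] P.-A. Bernard, R. Bonsignori, V. Eisler, G. Parez and L. Vinet, *Entanglement Hamiltonian and orthogonal polynomials*, arXiv:2412.12021.

[12] R. Bonsignori, V. Eisler and S. Scopa, *Out-of-equilibrium entanglement Hamiltonian for free fermions with self-similar dynamics*, arXiv:2612.29228.

[13] V. Eisler, J. Stat. Mech. (2025) 013101.

[14] P.-A. Bernard, N. Crampé and L. Vinet, *Time and band limiting operator and Bethe ansatz*, arXiv:2201.04589.

[15] P.-A. Bernard, G. Carcone, N. Crampé and L. Vinet, SciPost Phys. Proc. **14**, 018 (2023).

[16] J. Zhang, P. Calabrese, M. Dalmonte and M. A. Rajabpour, *Lattice Bisognano-Wichmann modular Hamiltonian in critical quantum spin chains*, arXiv:2003.00315.

[17] P. Terwilliger, Linear Algebra Appl. **330**, 149 (2001).

[18] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010).

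[19] I. Peschel, J. Phys. A **36**, L205 (2003).

[20] A. Zhedanov and A. Korovnichenko, J. Phys. A **35**, 5767 (2002).

[21] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002).

[22] S. Karnik, J. Romberg and M. A. Davenport, Appl. Comput. Harmon. Anal. **55**, 97 (2021).

[23] B. Beckermann and A. Townsend, SIAM J. Matrix Anal. Appl. **38**, 1227 (2017).

[24] C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45**, 1216 (1999).

[25] P. Terwilliger, Des. Codes Cryptogr. **34**, 307 (2005).

[26] A. B. J. Kuijlaars and W. Van Assche, J. Approx. Theory **99**, 167 (1999).
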